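# On the Computation of Schedules with the Fewest Calibrations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the calibration problem of Bender, Bunde, Leung, McCauley, and Phillips (2013). Here $n$ unit jobs with time windows must run on $m$ machines, and a machine is usable only during the $T$ time steps of a calibration. The number of calibrations is to be minimized. An approximation scheme is known, as is a polynomial-time algorithm for constant $m$, but the complexity of the problem has been open since its introduction. We prove that it is strongly NP-complete, even if machines are in unlimited supply.

We also determine its parameterized complexity. The problem is W[2]-hard for $m$, W[2]-hard for $T$, and W[1]-hard for the number of calibrations. The last result excludes an efficient approximation scheme unless FPT = W[1].

On the positive side, the problem is fixed-parameter tractable for $(m,T)$ and solvable in $n^{O(\min(m,T))}$ time. Under the Exponential Time Hypothesis this exponent is optimal up to a constant factor.

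## 1. Introduction

Some resources are paid for by use, and others by the period. A testing machine has to be calibrated before its results can be trusted, and the calibration expires after a fixed time whether or not any tests are run. Bender et al. (2013) modeled this situation, motivated by the periodic testing of nuclear weapons. Saha (2013) arrived at a closely related model for servers that are rented for fixed periods.

For unit jobs on one machine the right policy is to calibrate as late as possible. With several machines one must also decide which machine may pause, and a pause shifts the later calibrations of that machine. We show that these decisions make the problem hard.

Our algorithms build on the work of Betzler, Slinko, and Uhlmann (2013) on Monroe's voting rule, under which each of $k$ winners represents an equal share of the $n$ voters. For single-peaked electorates with approval ballots they turn voters into intervals, and winner determination into a balanced stabbing problem. If $n=kT$, then scheduling $n$ jobs with $k$ calibrations is a balanced stabbing problem too: jobs are intervals, and each calibration serves exactly $n/k$ of them. The difference is that a winner offers all its places at one point, whereas a calibration offers one place at each of $T$ consecutive points.

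### 1.1 Computational Problems Considered

Time consists of integer *slots*, and $[a,b]$ denotes the set of integers from $a$ to $b$. Job $j$ has a *window* $[l_j,d_j]$. A *calibration* of a machine that starts in slot $s$ is *valid* in the slots $[s,s+T-1]$. A *schedule* specifies calibrations and gives each job a slot of its window and a machine that has a valid calibration in that slot. No two jobs may share both slot and machine.

MINIMUM CALIBRATIONS (MIN-CAL)

**Given:** $n$ jobs with windows and positive integers $m$, $T$, and $k$.

**Task:** Decide whether there is a schedule on $m$ machines with at most $k$ calibrations of length $T$.

MINIMUM RENTS (MIN-RENT) is the same problem with unlimited machines or, equivalently, with $m=n$. We use the same names for the minimization versions. Both problems are in NP, since more than $n$ calibrations are never needed.

### 1.2 Previous Computational Complexity Results

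Bender et al. (2013) solved the case $m=1$, gave a 2-approximation for general $m$, and left the complexity of the general case open. The strongest results so far are due to Chen, Li, Lin, and Wang (2019) and Chen, Gao, Li, Lin, and Wang (2024). They give a polynomial-time algorithm for constant $m$, and a polynomial-time approximation scheme (PTAS) when $m$ is part of the input. Sun, Yang, and Zhang (2023) record polynomial-time solvability as open for both MIN-CAL and MIN-RENT.

To our knowledge, earlier hardness results concern richer models. These have nonpreemptive jobs of different lengths (Fineman & Sheridan, 2015), or several calibration types together with jobs of arbitrary length (Angel, Bampis, Chau, & Zissimopoulos, 2021).

### 1.3 Our Approach and Results

Our main result is that both problems are strongly NP-complete. Table 1 gives the full picture.

| Parameter | Lower bound | Upper bound |
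|---|---|---|
| none | strongly NP-complete\* (◇) | |
| machines $m$ | W[2]-hard, no $f(m)\,n^{o(m)}$ (◇) | $n^{O(m)}$ (♠) |
| length $T$ | W[2]-hard, no $f(T)\,n^{o(T)}$ (△) | $n^{O(T)}$\* (♠) |
| calibrations $k$ | W[1]-hard, no $f(k)\,n^{o(k/\log k)}$\* (♣) | $n^{O(k)}$\* (♠) |
| $(m,T)$ | | FPT (♠) |
| ratio $1+\varepsilon$ | no $f(\varepsilon)\,n^{o(\varepsilon^{-1}/\log \varepsilon^{-1})}$\* (♡) | $n^{O(1/\varepsilon)}$\* (†) |

Table 1: Results for MIN-CAL. Starred entries also hold for MIN-RENT. Running-time lower bounds assume the Exponential Time Hypothesis. Tractability for constant $m$ and the existence of a PTAS were known. ◇: Theorem 1, △: Theorem 2, ♣: Theorem 3, ♡: Corollary 1, ♠: Theorem 4, †: Proposition 2.

Our reductions, like those of Betzler et al. (2013) from HITTING SET, pad the instance so that every selected object must carry exactly the same load. For calibrations, exact load means that no calibrated machine is ever idle. We show that the starting times modulo $T$ then behave like tokens on a path. This token game is our main new tool, and all three reductions go through it.

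Our algorithms use the dynamic program of Betzler et al. (2013) for stabbing intervals when the capacities are chosen along with the solution. It rests on the "leftmost interval first" decomposition of Even, Levi, Rawitz, Schieber, Shahar, and Sviridenko (2008). Decompositions of this kind go back to Baptiste (1999), and Angel et al. (2021) use one for calibrations on a single machine.

### 1.4 Organization of the Paper

Section 2 states the results that we cite, and Section 3 introduces the token game. The lower bounds are proved in Section 4 and the upper bounds in Section 5. Section 6 discusses consequences and remaining questions.

## 2. Preliminaries

For a function $b$ and a set $I$ we write $b(I):=\sum_{a\in I}b(a)$. Upper bounds on running times omit factors polynomial in the input length.

### 2.1 Parameterized Complexity

A problem is *fixed-parameter tractable* (FPT) for a parameter $p$ if instances of size $N$ can be solved in $f(p)N^{O(1)}$ time for a computable $f$. Hardness for W[1] or W[2] is evidence against this (Downey & Fellows, 1999). The *Exponential Time Hypothesis* (ETH) asserts that 3-SAT needs time exponential in the number of variables. A PTAS is *efficient* if it achieves ratio $1+\varepsilon$ in $f(\varepsilon)N^{O(1)}$ time.

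In HITTING SET we are given nonempty sets $F_1,\dots,F_\nu\subseteq[1,\mu]$ and $\kappa\in[1,\mu]$. The question is whether some set of at most $\kappa$ elements meets every $F_i$. The problem is NP-hard, and it is W[2]-hard for $\kappa$ (Downey & Fellows, 1999). Under the ETH it has no $f(\kappa)N^{o(\kappa)}$-time algorithm (Chen, Huang, Kanj, & Xia, 2006).

### 2.2 Graph Problems

An instance of BINARY CSP consists of a graph $G$, a finite domain $D$, and a binary relation on $D$ for each edge. One asks for an assignment of values to the vertices that satisfies all relations. Let $\mathrm{tw}$ denote the treewidth of $G$.

**Fact 1.** *Let $\mathcal G$ be a decidable graph class of unbounded treewidth. Then* BINARY CSP *restricted to $G\in\mathcal G$ is W[1]-hard for the size of $G$ (Grohe, Schwentick, & Segoufin, 2001; Grohe, 2007). Under the ETH it has no $f(G)N^{o(\mathrm{tw}/\log \mathrm{tw})}$-time algorithm (Marx, 2010).*

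A *rainbow* on the vertex set $[1,p]$ is a set of edges $\{u_1,v_1\},\dots,\{u_\ell,v_\ell\}$ with $u_\ell<\dots<u_1<v_1<\dots<v_\ell$.

**Fact 2.** *For some $\delta>0$ there are arbitrarily large $p$ and graphs on $[1,p]$ that are unions of three rainbows and have treewidth at least $\delta p$.*

This follows from a theorem of Dujmović, Sidiropoulos, and Wood (2016), which builds on Bourgain and Yehudayoff (2013). For a fixed $\eta>0$ it provides infinitely many bipartite graphs with ordered classes $X,Y$ of equal size such that

- the edge set is a union of three order-preserving matchings, and
- every $X'\subseteq X$ with $|X'|\le|X|/2$ has at least $(1+\eta)|X'|$ neighbors.

Listing $X$ forwards and then $Y$ backwards turns the matchings into rainbows. For the treewidth, take a set $W$ of at most $\mathrm{tw}+1$ vertices such that each component of $G-W$ contains at most half of $X$. The components can be merged into at most three groups with the same property. Summing the expansion bound over the groups gives $(1+\eta)(|X|-|W|)\le|Y|+3|W|$, so $|W|\ge\eta|X|/(4+\eta)$.

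## 3. Basic Results and Observations

### 3.1 Schedules as Capacitated Stabbings

For a multiset $S$ of starting slots, let $c_S(t)$ be the number of its members in $[t-T+1,t]$. Call $S$ *feasible* if the jobs can be assigned to slots of their windows with at most $\min(m,c_S(t))$ jobs in each slot $t$. The usual round-robin argument (cf. Bender et al., 2013) lets us ignore individual machines.

**Lemma 1.** *There is a schedule whose calibrations have the starting slots $S$ if and only if $S$ is feasible.*

*Proof.* Necessity is clear. For sufficiency, sort $S$ and give the $i$th calibration to machine $i \bmod m$. The calibrations valid in slot $t$ are consecutive in this order. Hence they belong to $\min(m,c_S(t))$ different machines. □

### 3.2 A Token Game

The board is a path with *positions* $0,\dots,L$. *Link* $a\in[1,L]$ joins the positions $a-1$ and $a$. A *configuration* of $P$ tokens is a vector of positions $x_1\le\dots\le x_P$. It is determined by the function $H(a):=|\{j: x_j\ge a\}|$, and every nonincreasing $H\colon[1,L]\to[0,P]$ arises in this way.

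A *play* with $R$ rounds is a sequence of configurations $x^0,\dots,x^R$ with $x^0=(0,\dots,0)$. Let $H^r$ be the function belonging to $x^r$. In round $r$, token $j$ moves from $x^{r-1}_j$ to $x^r_j$, and the *flow* on link $a$ is
$$h_r(a):=H^r(a)-H^{r-1}(a).$$
Since configurations are sorted, exactly $|h_r(a)|$ tokens cross link $a$ in round $r$, all in the direction given by the sign. A play is *forward* if no flow is negative.

**Definition 1.** A *game* consists of $P$, $L$, $R$, and a *rule* for each round $r$. The rule specifies

- capacities $b_r\colon[1,L]\to[0,P]$,
- a chain of intervals $\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_\ell=[1,L]$, and
- integers $g_1,\dots,g_\ell$ with $0\le g_i\le b_r(I_i\setminus I_{i-1})$.

The chain and the $g_i$ may depend on $r$. The *gain* of the rule is $G_r:=g_1+\dots+g_\ell$, and the rule is *simple* if $\ell=1$. A play is *legal* if in every round $r$

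- (T1) $h_r(a)\le b_r(a)$ for every link $a$,
- (T2) $h_r(I_i)\le g_1+\dots+g_i$ for every $i$, and
- (T3) $h_r([1,L])=G_r$.

We call link $a$ *open* in round $r$ if $b_r(a)>0$. By (T1), the total distance traveled forward in round $r$ is at most $b_r([1,L])$. By (T3) and $G_r\ge0$, the total distance traveled backward is no larger. This gives the following.

**Observation 1.** *In round $r$ of a legal play, tokens move forward only across open links, and no token travels farther than $b_r([1,L])$.*

### 3.3 Relations between the Problems

**Lemma 2.** *Given a game, let $T:=L+1$ and $k:=PR$. In time polynomial in $P$, $L$, and $R$ one can construct $n=kT$ jobs with windows in $[1,(R+1)T]$ such that the following hold.*

*(a) If there is a legal forward play, then there is a schedule with $k$ calibrations on $P$ machines.*

*(b) If there is a schedule with at most $k$ calibrations on any number of machines, then there is a legal play. If the number of machines is $P$, then there is a legal forward play.*

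*Proof.* Write $\langle r,a\rangle:=(r-1)T+a$ for $a\in[1,T]$, and call these $T$ slots *row $r$*. Set $b_r(T):=0$, $H^r(T):=0$, and $h_r(T):=0$. We create three kinds of jobs.

- For $r\in[1,R]$ and $a\in[1,T]$, there are $P-b_r(a)$ *rigid* jobs with window $\{\langle r,a\rangle\}$.
- For $r\in[1,R]$ and each interval $I_i$, $i\ge1$, of rule $r$, there are $b_r(I_i\setminus I_{i-1})-g_i$ *flexible* jobs with window $\{\langle r,a\rangle: a\in I_i\}$.
- There are $G_1+\dots+G_R$ *final* jobs with window $[\langle R+1,1\rangle,\langle R+1,L\rangle]$.

In row $r\le R$, the number of jobs whose windows lie within the slots of $I_i$ is
$$P|I_i|-(g_1+\dots+g_i).\tag{1}$$
The whole row has $PT-G_r$ jobs. Together with the final jobs this gives $n=PRT=kT$.

To a play we associate the multiset $S$ of the slots $\langle r,x^r_j+1\rangle$ for $r\in[1,R]$ and $j\in[1,P]$. Such a calibration is valid in $\langle r,a\rangle$ for $a>x^r_j$, and in $\langle r+1,a\rangle$ for $a\le x^r_j$. Therefore
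$$c_S(\langle r,a\rangle)=P-h_r(a)\quad(r\le R),\qquad c_S(\langle R+1,a\rangle)=H^R(a).\tag{2}$$

(a) For a forward play all values in (2) are at most $P$. By Lemma 1 it suffices to respect the capacities $c_S$. In row $r\le R$ the rigid jobs fit by (T1). Next place the flexible jobs of $I_1,I_2,\dots$ in this order. By (T2), the slots of $I_i$ have total capacity at least (1), so enough room remains at each stage. The final jobs fit because $H^R([1,L])=G_1+\dots+G_R$ by (T3).

(b) Let $S$ be the multiset of starting slots of the schedule. Slot $t$ holds at most $c_S(t)$ jobs, and $\sum_t c_S(t)=|S|T\le n$. Hence *every slot $t$ holds exactly $c_S(t)$ jobs*.

For $r\in[1,R]$, slot $rT$ holds its $P$ rigid jobs and lies in no other window. All other multiples of $T$ lie in no window. The calibrations valid in slot $rT$ are precisely those starting in row $r$. So exactly $P$ calibrations start in each of the rows $1,\dots,R$, and none starts elsewhere.

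Thus $S$ is associated with a play, and by (2) slot $\langle r,a\rangle$ holds exactly $P-h_r(a)$ jobs for $r\le R$. The rigid jobs give (T1), and the count (1) gives (T2). No window meets two rows, so row $r$ holds exactly $PT-G_r$ jobs, which is (T3). On $P$ machines no slot holds more than $P$ jobs, so in that case all flows are nonnegative. □

## 4. Machines, Calibration Length, and Number of Calibrations as Parameters

We give one reduction for each parameter. The first already settles the classical complexity of both problems.

### 4.1 The Number of Machines as Parameter

In the first round, each token but one chooses an element of the universe. Every later round can be completed only if a chosen element lies in a prescribed set.

**Theorem 1.** MIN-CAL *and* MIN-RENT *are strongly NP-complete. Moreover,* MIN-CAL *is W[2]-hard for $m$ and, under the ETH, has no $f(m)n^{o(m)}$-time algorithm.*

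*Proof.* From a HITTING SET instance we build a game with
$$B:=\mu\nu^2,\quad \Delta:=2B+\nu+1,\quad P:=\kappa+1,\quad L:=P(\mu+1)\Delta,\quad R:=\nu+1.$$
The *cell* of $u\in[1,\mu]$ consists of the links $u\Delta+1,\dots,u\Delta+\nu$. All rules are simple.

- In round 1, every link has capacity $P$ and the gain is $L$.
- In round $i+1$, the links in the cells of the elements of $F_i$ have capacity 1, all other links have capacity 0, and the gain is 1.

> *Claim.* A hitting set of size at most $\kappa$ yields a legal forward play. Any legal play yields such a hitting set.

"⇒": Extend the hitting set to $\kappa$ elements $u_1<\dots<u_\kappa$. In round 1, move token $j\le\kappa$ to $u_j\Delta$ and token $P$ to $L-\sum_j u_j\Delta\ge(\mu+1)\Delta$. In round $i+1$, choose $j$ with $u_j\in F_i$ and advance token $j$ by one. This token has made fewer than $\nu$ such steps before, so it crosses a link in the cell of $u_j$.

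"⇐": The capacities of rounds $2,\dots,R$ sum to at most $B$. By Observation 1, token $j$ stays within distance $B$ of $x^1_j$ from round 1 on. Different cells are more than $2B$ apart. So after round 1 each token crosses links of at most one cell.

The positions $x^1_j$ sum to $L$, which implies $x^1_P\ge(\mu+1)\Delta$. Thus token $P$ crosses no link of any cell after round 1. Consequently, the set $U'$ of elements whose cells are used after round 1 has size at most $\kappa$. In round $i+1$ some token moves forward, necessarily across an open link. Hence $U'$ meets $F_i$, and the claim follows.

By Lemma 2, the HITTING SET instance is equivalent to the resulting MIN-CAL instance with $m=\kappa+1$, and also to the resulting MIN-RENT instance. The number of jobs and all other numbers are polynomial in $\mu$ and $\nu$. The assertions now follow from Section 2.1. □

The hard instances have a simple form: every window is a single slot or a row without its last slot.

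### 4.2 The Calibration Length as Parameter

Now the board must be short, but there may be many tokens. We store information in the values $H(a)$.

A *counter program* is a sequence of instructions for integer counters $z_1,\dots,z_L$, all initially zero. There are three kinds of instructions:

- $\mathrm{inc}(z,z')$ adds 1 to one of the two counters $z,z'$, chosen freely.
- $\mathrm{dec}(z)$ subtracts 1 from $z$.
- A *test* requires $z_{a+1}\le z_a+q$, for a given $a<L$ and a given integer $q$.

A run is *successful* if it passes all tests.

**Lemma 3.** *From a counter program with $L$ counters and constants in unary, one can compute in polynomial time a game with $L$ links that has a legal forward play if and only if the program has a successful run.*

*Proof.* First remove all decrements. If $z_a$ and $z_{a+1}$ were decremented $e$ and $e'$ times before a test on them, replace its constant $q$ by $q+e'-e$. Let $M$ bound the number of instructions and all $|q|$. All counters now stay in $[0,M]$.

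Let $\mathrm{step}(A)$ be the simple rule with gain 1, capacity 1 on $A$, and capacity 0 elsewhere. We use only such rules and set $P:=R$, so the bound $H(1)\le P$ never interferes. In a legal forward play, $\mathrm{step}(A)$ raises $H(a)$ by one for exactly one $a\in A$. A choice of $a$ is possible exactly if $H$ remains nonincreasing.

The game begins with $(L-a)M$ copies of $\mathrm{step}(\{a\})$, for $a=1,\dots,L$ in turn. From then on we maintain between instructions that
$$H(a)=z_a+(L-a)M+C\quad\text{for all } a,$$
where $C$ does not depend on $a$. Any such function is nonincreasing, since the counters lie in $[0,M]$. So $\mathrm{inc}(z_a,z_{a'})$ is simulated by $\mathrm{step}(\{a,a'\})$, with both choices available.

For the test $z_{a+1}\le z_a+q$, we use a batch of $M-q$ copies of $\mathrm{step}(\{i\})$ for each $i=a+1,\dots,L,1,\dots,a$, in this order. The first batch can be played if and only if $H(a+1)+M-q\le H(a)$, which is the tested inequality. Every later batch can be played, because either $i=1$ or $H(i-1)$ has already been raised by $M-q$. In the end only $C$ has changed. □

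**Theorem 2.** MIN-CAL *is W[2]-hard for $T$ and, under the ETH, has no $f(T)n^{o(T)}$-time algorithm.*

*Proof.* We express HITTING SET by a program with $L=4\kappa+11$ counters, ordered as
$$\circ\ \ \alpha\ \ \beta\ \ \circ\ \ \bar\alpha\ \ \bar\beta\ \ \circ\ \ \phi\ \ \circ\ \ w\ \ \circ\ \ y_1\ \ \circ\ \ \bar y_1\ \ \circ\ \cdots\ \circ\ \ y_\kappa\ \ \circ\ \ \bar y_\kappa\ \ \circ.$$
Each $\circ$ is a counter that is never changed. We can therefore test $\beta\le\alpha$, constant upper bounds on $\alpha$, and constant lower bounds on $\beta$. The same holds for $\bar\alpha$ and $\bar\beta$. For $\phi$, $y_j$, and $\bar y_j$ we can test constant bounds in both directions.

For $z\in\{\phi,y_j,\bar y_j\}$ define the macro
$$\mathrm{Add}(\beta,z):\quad \mathrm{inc}(\alpha,w);\ \ \text{test }\beta\le\alpha;\ \ \mathrm{inc}(\alpha,z);\ \ \mathrm{dec}(\alpha);\ \ \text{test }\alpha\le0.$$
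The macro $\mathrm{Add}(\bar\beta,z)$ uses $\bar\alpha,\bar\beta$ in place of $\alpha,\beta$. Nothing else will change $\alpha$ or $\bar\alpha$, so in a successful run both are at most 0 before every call. The following properties hold, as do their barred versions.

- (A1) The macro never decreases $z$, and if $\beta=1$ it increases $z$ in every successful run. Indeed, the first test forces $\alpha=1$, and the last test then forces the second increment to go to $z$.
- (A2) If $\alpha=0$ and $\beta\in\{0,1\}$, the macro can be passed so that $z$ grows by exactly $\beta$ and $\alpha$ returns to 0. For $\beta=1$ increment $\alpha$ and then $z$. For $\beta=0$ increment $w$ and then $\alpha$.

The program begins with $\mu$ copies of $\mathrm{inc}(y_j,\bar y_j)$ for each $j$. Then it treats the sets $F\in\{F_1,\dots,F_\nu\}$ one after another. For each pair $(j,u)\in[1,\kappa]\times F$ it executes the following *check*.

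1. $\mathrm{inc}(\beta,\bar\beta)$.
2. $\mu-u$ times $\mathrm{Add}(\beta,y_j)$, and $u$ times $\mathrm{Add}(\beta,\bar y_j)$.
3. Test $y_j\le\mu$ and $\bar y_j\le\mu$.
4. $\mu-u$ times $\mathrm{Add}(\bar\beta,y_j)$, $u$ times $\mathrm{Add}(\bar\beta,\bar y_j)$, and once $\mathrm{Add}(\bar\beta,\phi)$.
5. $\mu-u$ times $\mathrm{dec}(y_j)$, and $u$ times $\mathrm{dec}(\bar y_j)$.
6. $\mathrm{inc}(\beta,\bar\beta)$; $\mathrm{dec}(\beta)$; $\mathrm{dec}(\bar\beta)$; test $\beta\ge0$ and $\bar\beta\ge0$.

After all checks for $F$, the program decrements $\phi$ exactly $\kappa|F|-1$ times and tests $\phi=0$.

> *Claim.* There is a hitting set of size at most $\kappa$ if and only if there is a successful run.

"⇒": Let $\{u_1,\dots,u_\kappa\}$ be a hitting set. Start with $y_j=u_j$ and $\bar y_j=\mu-u_j$, and run all macros as in (A2). For each $F$, choose $\beta=1$ in one check $(j,u_j)$ with $u_j\in F$, and $\bar\beta=1$ in all other checks. In Line 6, increment the counter not chosen in Line 1.

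In Line 3, the counters $y_j,\bar y_j$ either both equal $\mu$ or have their starting values. Each check restores these values. For each $F$ the counter $\phi$ is incremented $\kappa|F|-1$ times. So all tests are passed.

"⇐": Let $u_j$ be the value of $y_j$ after the initial increments. Line 6 leaves $\beta$ and $\bar\beta$ nonnegative with sum zero. So every check starts with $\beta=\bar\beta=0$, and exactly one of them equals 1 during Lines 2 to 5. By (A1), Lines 2 and 4 add at least what Line 5 subtracts. Hence $y_j\ge u_j$ and $\bar y_j\ge\mu-u_j$ at the start of every check.

In a check $(j,u)$ with $\beta=1$, Line 3 therefore implies
$$u_j+(\mu-u)\le\mu\quad\text{and}\quad(\mu-u_j)+u\le\mu,$$
that is, $u=u_j$. While $F$ is treated, $\phi$ is incremented exactly $\kappa|F|-1$ times. By (A1), one of the $\kappa|F|$ checks has $\bar\beta=0$ and thus $\beta=1$. So some $u_j$ lies in $F$, and the claim follows.

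Lemmas 3 and 2 now give an equivalent MIN-CAL instance of polynomial size with $m=P$ and $T=4\kappa+12$. □

### 4.3 The Number of Calibrations as Parameter

Since $k=PR$, we can now afford only few tokens and few rounds. Chains of intervals allow us to verify a whole rainbow of constraints in two rounds.

**Theorem 3.** MIN-CAL *and* MIN-RENT *are W[1]-hard for $k$. Under the ETH, neither has an $f(k)n^{o(k/\log k)}$-time algorithm.*

*Proof.* Let $\mathcal G$ be the class of all graphs that, after numbering their $p$ vertices suitably, are unions of three rainbows and have treewidth at least $\delta p$. This class is decidable, and by Fact 2 it has unbounded treewidth. We reduce from BINARY CSP on $G\in\mathcal G$. The numbering and the rainbows $M_1,M_2,M_3$ can be found in time depending only on $G$. By repeating a rainbow if necessary, we may take all three to be nonempty.

*Labels.* A *label* of a vertex $v$ assigns values to $v$ and its at most three neighbors so that the relations on the edges at $v$ hold. The instance is satisfiable if and only if there are labels $\psi_v$ such that, for every edge $\{u,v\}$, the labels $\psi_u$ and $\psi_v$ agree on $u$ and $v$. If some vertex has no label, we reject.

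Let $Q:=|D|^2+1$ and $s:=\max(Q,|D|^4)$. List the labels of $v$, with repetitions, as $\psi_{v,1},\dots,\psi_{v,s}$. For each edge $e$, number the assignments to its two ends by $[1,Q-1]$. Let $\varphi_e(\psi)$ be the number of the restriction of $\psi$ to $e$.

Rainbow $M_i$ is verified in rounds $2i$ and $2i+1$. For $e=\{u,v\}\in M_i$ with $u<v$, set
$$\lambda_{2i}(u,\psi):=\varphi_e(\psi),\qquad \lambda_{2i}(v,\psi):=Q-\varphi_e(\psi),$$
and set $\lambda_{2i+1}:=Q-\lambda_{2i}$ at both ends. For vertices not covered by $M_i$, both values are 0.

*The game.* Let
$$B:=3Qps,\quad \Delta:=2B+3Q+1,\quad Z:=(ps+1)\Delta,\quad P:=p+1,\quad L:=PZ,\quad R:=7.$$
*Block* $v\in[1,P]$ consists of the links $(v-1)Z+1,\dots,vZ$. For $v\le p$ and $a\in[1,s]$, the *cell* $(v,a)$ begins at position $vZ-a\Delta$. It consists of six consecutive *segments* numbered $r=2,\dots,7$, where segment $r$ has $\lambda_r(v,\psi_{v,a})$ links. A cell has at most $3Q$ links and lies in block $v$. The rules are as follows.

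- Round 1 is simple. The links of block $v$ have capacity $P-v+1$, and the gain is $\sum_{v=1}^P vZ-ps\Delta$.
- In round $r\in\{2i,2i+1\}$, the links of all segments numbered $r$ have capacity 1, and all other links have capacity 0. Let $\{u_1,v_1\},\dots,\{u_\ell,v_\ell\}$ be the edges of $M_i$ from the inside out. For $j<\ell$, the interval $I_j$ is the union of the blocks $u_j,\dots,v_j$, and $I_\ell=[1,L]$. All $g_j$ equal $Q$.

These rules comply with Definition 1. In round 1 the total capacity is $\sum_v vZ$. In later rounds, $I_j\setminus I_{j-1}$ contains block $u_j$, which has at least $s\ge Q$ open links.

> *Claim.* A satisfying assignment yields a legal forward play. Any legal play yields a satisfying assignment.

"⇒": Take agreeing labels $\psi_{v,a_v}$. In round 1, move token $v\le p$ to $vZ-a_v\Delta$ and token $P$ to $PZ-(ps-\sum_v a_v)\Delta$. The gain is as required. Also (T1) holds, since every token $v$ is at a position at most $vZ$.

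In round $r\ge2$, each token $v\le p$ traverses segment $r$ of its cell. Within $I_j\setminus I_{j-1}$ only the tokens $u_j$ and $v_j$ move. Their labels agree, so together they travel exactly $Q$. This gives (T2) and (T3).

"⇐": In round 1, (T1) for link $vZ+1$ gives $x^1_v\le vZ$ for $v<P$. For $v=P$ this bound is trivial. By (T3), $\sum_v(vZ-x^1_v)=ps\Delta$. Hence
$$(v-1)Z+\Delta\le x^1_v\le vZ.$$
The capacities of the later rounds sum to at most $B<\Delta$, and link $vZ+1$ is not open in these rounds. By Observation 1, after round 1 token $v$ crosses only links of block $v$. So the flow in block $v$ sums to the displacement of token $v$.

Cells are more than $2B$ apart, so token $v$ uses at most one cell after round 1. Let $\psi_v$ be the label of that cell, or any label of $v$ if there is none. In round $r\ge2$, the displacement of token $v\le p$ is at most $\lambda_r(v,\psi_v)$, and that of token $P$ is at most 0.

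Fix $M_i$, a round $r\in\{2i,2i+1\}$, and $j\in[1,\ell]$. By (T2) and (T3), the flow outside $I_{j-1}$ sums to at least $(\ell-j+1)Q$. Tokens not covered by $M_i$ have displacement at most 0. Therefore
$$\sum_{j'=j}^{\ell}\bigl(\lambda_r(u_{j'},\psi_{u_{j'}})+\lambda_r(v_{j'},\psi_{v_{j'}})-Q\bigr)\ge0.$$
For $r=2i$, the summand of the edge $e=\{u_{j'},v_{j'}\}$ is $\varphi_e(\psi_{u_{j'}})-\varphi_e(\psi_{v_{j'}})$. For $r=2i+1$ it is the negative of this. So the sum is zero for every $j$, and hence every summand is zero. The labels agree on all edges, and the claim follows.

Lemma 2 gives equivalent instances of MIN-CAL (with $m=P$) and of MIN-RENT. They have $k=7(p+1)$ and size polynomial in $p$ and $|D|$. Since $\delta p\le\mathrm{tw}\le p$, Fact 1 yields both assertions. □

A $(1+\varepsilon)$-approximation with $\varepsilon=1/(k+1)$ decides whether $k$ calibrations suffice. Theorem 3 thus limits approximation schemes as well.

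**Corollary 1.** *Unless FPT = W[1], neither problem has an efficient PTAS. Under the ETH, neither has a PTAS with running time $f(\varepsilon)n^{o(\varepsilon^{-1}/\log\varepsilon^{-1})}$.*

## 5. Dynamic Programming Algorithms

We now show that the lower bounds are tight or nearly so. We may assume $m\le n$, which also covers MIN-RENT.

### 5.1 Relevant Slots

Restricting attention to polynomially many slots is a standard step (cf. Angel et al., 2021). Let
$$\Theta:=\{d_j+aT+a' : j\in[1,n],\ a,a'\in[-2n,2n]\}.$$

**Lemma 4.** *If a schedule exists, then some optimal schedule runs all jobs and starts all calibrations in $\Theta$, and has at most $m$ valid calibrations in every slot.*

*Proof.* Take an optimal schedule. On each machine, from left to right, postpone any calibration that overlaps its predecessor until that predecessor has expired. Every calibrated slot stays calibrated. By optimality, every calibration runs a job.

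Regard the job slots $t_j$ and the starting slots $s_\gamma$ as at most $2n$ integer variables with these constraints:

- $l_j\le t_j\le d_j$,
- $s_\gamma\le t_j\le s_\gamma+T-1$ if $j$ runs in calibration $\gamma$,
- $t_j+1\le t_{j'}$ if job $j$ precedes $j'$ on a machine, and
- $s_\gamma+T\le s_{\gamma'}$ if calibration $\gamma$ precedes $\gamma'$ on a machine.

Every solution is an optimal schedule without overlaps on any machine. Choose a solution of maximum sum, and join two variables if a constraint between them is tight. Each connected component contains a variable $t_j=d_j$, since otherwise the whole component could be increased by one. Joined variables differ by $0$, $1$, $T-1$, or $T$. So all values lie in $\Theta$. □

### 5.2 The Leftmost Interval First Decomposition

Let $\theta_1<\dots<\theta_N$ be the elements of $\Theta$, where $N=O(n^3)$. Put $\theta_0:=\theta_1-1$ and $\theta_{N+1}:=\theta_N+T$.

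A *state at $x$* is a multiset $\sigma$ of at most $2n$ elements of $\Theta\cap[\theta_x-T+1,\theta_x]$. It lists the calibrations valid in slot $\theta_x$, and its capacity is $\mathrm{cap}(\sigma):=\min(m,|\sigma|)$. The only state at $0$ and at $N+1$ is $\emptyset$.

A state $\tau$ at $x+1$ may *follow* a state $\sigma$ at $x$ if their multiplicities agree on $[\theta_{x+1}-T+1,\theta_x]$. This step costs the multiplicity of $\theta_{x+1}$ in $\tau$. A sequence of states from $0$ to $N+1$ describes a multiset $S$ over $\Theta$, and its cost is $|S|$.

**Proposition 1.** *Suppose that for each $x$ a list of at most $K$ states is given. In $O(K^3)$ time one can find a cheapest sequence of listed states whose capacities admit an assignment of all jobs to slots of $\Theta$ within their windows, or report that none exists.*

*Proof.* Number the jobs so that $l_1\le\dots\le l_n$. For $x<y$ let
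$$J(i,x,y):=\{j\ge i:\theta_x\le d_j<\theta_y\}.$$
Let $\sigma$ and $\tau$ be listed states at $x$ and $y$, and let $0\le b\le\mathrm{cap}(\sigma)$. Define $\Pi(i,x,y,\sigma,\tau,b)$ as the least cost of a sequence $\sigma=\sigma_x,\dots,\sigma_y=\tau$ of listed states for which the jobs in $J(i,x,y)$ can be assigned within their windows to $\theta_x,\dots,\theta_{y-1}$. Here $\theta_x$ may receive at most $b$ jobs, and every other $\theta_z$ at most $\mathrm{cap}(\sigma_z)$ jobs. The value is $\infty$ if there is no such sequence. We seek $\Pi(1,0,N+1,\emptyset,\emptyset,0)$.

*Algorithm.* For $i=n+1$ there are no jobs, and the entries are shortest-path distances. We continue with decreasing $i$. If $i\notin J(i,x,y)$, we copy the entry for $i+1$. Otherwise we take the minimum of the following values:

- $\Pi(i+1,x,y,\sigma,\tau,b-1)$, provided that $b\ge1$ and $l_i\le\theta_x$;
- $\Pi(i+1,x,z,\sigma,\rho,b)+\Pi(i+1,z,y,\rho,\tau,\mathrm{cap}(\rho)-1)$, for all $x<z<y$ with $\theta_z\in[l_i,d_i]$ and all listed states $\rho$ at $z$ with $\mathrm{cap}(\rho)\ge1$.

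*Correctness.* Each finite value above yields a solution of that cost, with job $i$ placed in $\theta_x$ or $\theta_z$, respectively.

Conversely, fix an optimal sequence and an assignment in which job $i$ gets the earliest possible slot $\theta_z$. If $z=x$, the first case applies. Let $z>x$, and suppose that a job $j>i$ with $d_j\ge\theta_z$ is placed in a slot $t<\theta_z$. Then $l_i\le l_j\le t<\theta_z\le\min(d_i,d_j)$. So the two jobs can be swapped, contradicting the choice of $z$.

Hence the jobs of $J(i+1,z,y)$ use only slots from $\theta_z$ on. The jobs of $J(i+1,x,z)$ use only earlier slots, because of their deadlines. The solution thus splits as in the second case.

*Running time.* There are $O(n^2N^2K^2)$ entries, and each takes $O(NK)$ steps. □

**Theorem 4.** MIN-CAL *can be solved in $n^{O(\min(m,T,k))}$ time and in $O(8^{m+T})$ time.* MIN-RENT *can be solved in $n^{O(\min(T,k))}$ time.*

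*Proof.* By Lemmas 1 and 4, it suffices to apply Proposition 1 to all states of size at most $m$. With $T':=\min(T,N)$, their number at each $x$ is at most
$$\binom{m+T'}{m}\le\min\{2^{m+T},\,(m+1)^T,\,(N+1)^m\}.$$
Finally, $k$ calibrations use at most $k$ machines, so $m$ can be replaced by $\min(m,k)$. □

### 5.3 An Approximation Scheme

The existence of a PTAS is due to Chen et al. (2019, 2024). We include a short derivation only to show that Corollary 1 is tight up to a logarithmic factor in the exponent. It uses linear grouping (Fernandez de la Vega & Lueker, 1981).

**Proposition 2.** *For $0<\varepsilon\le1$, both problems can be approximated within $1+\varepsilon$ in $n^{O(1/\varepsilon)}$ time.*

*Proof.* Take the starting slots of a schedule from Lemma 4, and cut time into rows of length $T$. Consider a row with starts $s_1\le\dots\le s_q$, and let $g:=\lfloor\varepsilon q\rfloor$. If $g=0$, change nothing. Otherwise, form consecutive groups of $g$ starts, the last possibly smaller. Move each start to the first start of its group, and add $g$ copies of $s_q$. In either case the row now has at most $2/\varepsilon+2$ distinct starts.

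No slot loses capacity. This is clear for slots in or before the row. In a later slot $t$, a calibration of the row is valid exactly if its start exceeds $t-T$. Only a group with starts on both sides of this threshold can lose valid members, and there is at most one such group. If there is one, the $g$ new copies of $s_q$ are valid in $t$ and make up the loss.

The new multiset therefore admits the old assignment and is larger by a factor of at most $1+\varepsilon$. Each of its states has at most $4/\varepsilon+4$ distinct elements. There are $n^{O(1/\varepsilon)}$ such states, so Proposition 1 and Lemma 1 finish the proof. □

## 6. Conclusion and Outlook

### 6.1 Relevance of Results

Unless P = NP, the number of calibrations for unit jobs cannot be minimized in polynomial time. This answers the question left open by Bender et al. (2013), and the corresponding question for rent minimization. The lower bounds also explain the form of the known algorithms. Unless FPT = W[1], the degree of the polynomial must grow with $m$ for exact algorithms, and with $1/\varepsilon$ for approximation schemes. Exact solutions can be found in polynomial time for every fixed calibration length, however many machines there are.

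### 6.2 Related Problems and Scenarios

Our hard instances satisfy $n=kT$, and any two of their windows are nested or disjoint. So even for such windows it is NP-hard to decide whether one can avoid idle calibrated machines altogether. By contrast, the balanced stabbing problem of Betzler et al. (2013) is solvable in polynomial time for arbitrary intervals. There each selected object acts at one point. A calibration links two points at distance $T$, and our reductions use these links to carry information from row to row.

### 6.3 Open Questions

- Is MIN-RENT fixed-parameter tractable for $T$? The proof of Theorem 2 needs the machine bound to forbid backward moves.
- Is MIN-CAL solvable in polynomial time when release times and deadlines are ordered in the same way?
- Can the logarithmic gap between Corollary 1 and Proposition 2 be closed?
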